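# Stability Limits of Hexagon Patterns with Strong Rotation

Claude

*Autonomous unpublished manuscript*

## Abstract

The spectral stability of steady hexagons is determined for the Swift-Hohenberg model with rotation introduced by Sain and Riecke. The analysis is rigorous and includes perturbations of every wavevector. It applies when the up-down asymmetry $\alpha$ is small and the rotation rate $\gamma$ is of order $\alpha^{-1/2}$ or larger, with $\gamma\alpha$ small. In this regime stability is decided by explicit algebraic inequalities, which are necessary and sufficient apart from marginal cases. The stability region reaches the instability to rolls for $\gamma^2\alpha\le 6\sqrt2$ and is detached from it for $\gamma^2\alpha>4\sqrt6$. For $\gamma^2\alpha\ge144$ it disappears: the hexagons are unstable at all wavenumbers, down to the saddle-node bifurcation that creates them.

## I. Introduction

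Rotation can remove the stable ordered states of a pattern-forming system directly at threshold. The classical example is the Küppers-Lortz instability of convection rolls [1]. If the up-down symmetry is broken, the pattern at threshold is hexagonal, and it is natural to ask whether rotation acts on it in a similar way. Perturbations with the periodicity of the hexagons were analyzed by Swift [2] and Soward [3]. Side-band perturbations without rotation were treated by Sushchik and Tsimring [4].

Sain and Riecke [5] combined both effects in the model
$$\partial_t\psi=R\psi-(\nabla^2+1)^2\psi+\alpha\psi^2-\psi^3+\gamma J(\psi,\nabla^2\psi),\tag{1}$$
where $J(f,g)=f_xg_y-f_yg_x$. They evaluated a truncated weakly nonlinear eigenvalue problem numerically. For $\alpha=0.1$ the stability region reaches the instability to rolls at $\gamma=6$. At $\gamma=14$ it is detached, leaving a gap in $R$ without stable hexagons. They found no regime in which all hexagons are unstable at onset.

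Echebarria and Riecke [6] studied the corresponding Ginzburg-Landau equations, obtaining the long-wave limits analytically and the short-wave limits numerically. They always found a band of stable wavenumbers. Mancho, Riecke and Sain [7] showed numerically that in long-wave Marangoni convection the stability region closes some distance above onset. Side-band instabilities have also been computed from the Navier-Stokes equations [8]. For rolls without rotation, Mielke [9] proved a necessary and sufficient stability condition by Bloch analysis, and we follow that general strategy. We are not aware of a comparable result for hexagons with rotation.

Here we prove such a criterion for (1). It shows that the gap occurs in the untruncated equation and is controlled by $G=\gamma^2\alpha$. It also yields the counterpart of the Küppers-Lortz instability that was not found in [5,6]. The mechanism is a shift of the preferred wavenumber, quadratic in the rotation rate and in the amplitude, which differs between classes of perturbations. The terms responsible lie beyond the order retained in [6].

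Section II constructs the hexagons and reduces their eigenvalue problem to a matrix with controlled errors. Section III establishes the criterion, and Section IV derives the thresholds in $G$. Section V concludes.

## II. The Model and Linear Stability Analysis

### A. The hexagons

By symmetry we take $\alpha,\gamma>0$. Throughout, $R_0\ge6$ is an arbitrary fixed number and
$$|R|\le R_0\alpha^2,\qquad \alpha\ll1,\qquad\gamma\alpha\ll1.\tag{2}$$
Let $\mathbf n_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$, with $j$ taken mod 6. A *hexagon* of wavenumber $k\ge3/4$ is a nonzero, smooth, real steady solution that is invariant under rotation by $60^\circ$ and whose wavevectors lie in the lattice generated by the $k\mathbf n_j$. The lower bound on $k$ keeps the harmonics away from the critical circle. We write
$$\psi=A\psi_0+\psi_1,\qquad \psi_0=\sum_je^{ik\mathbf n_j\cdot\mathbf x},\qquad\psi_1\perp\psi_0,$$
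$$\delta=k^2-1,\qquad r=R-\delta^2,\qquad\Lambda=-\nabla^2-k^2 .$$
Norms and averages $\langle\cdot\rangle$ are normalized on the unit cell.

**Lemma 1.** *Every hexagon satisfies $A\ne0$, $A=O(\alpha)$, $\delta=O(\alpha)$, and*
$$\|\psi_1\|_{H^4}=O(\alpha A^2),\qquad r=15A^2-2\alpha A+O(\alpha^2A^2).\tag{3}$$
*Conversely, for given $A\neq0$ and $\delta$ of order $\alpha$ there is a hexagon obeying (3), with $R$ depending continuously on $(A,\delta)$.*

*Proof.* Multiply (1) by $\psi$ and average. The rotation term drops out, so
$$\|(\nabla^2+1)\psi\|^2=\langle R\psi^2+\alpha\psi^3-\psi^4\rangle\le(R+\alpha^2/4)\|\psi\|^2 .$$
Since the middle expression is nonnegative, $\|\psi\|_{L^4}=O(\alpha)$. The left side equals $6\delta^2A^2+\|(\nabla^2+1)\psi_1\|^2$, and $\|(\nabla^2+1)\psi_1\|\ge\frac{11}{16}\|\psi_1\|$. Hence $A\neq 0$, $\delta=O(\alpha)$ and $\|\psi_1\|_{H^2}=O(\alpha|A|)$.

The steady equation is
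$$(r-2\delta\Lambda-\Lambda^2)\psi+\alpha\psi^2-\psi^3=\gamma J(\psi,\Lambda\psi_1).$$
Its right side has norm $O(\gamma\alpha)\|\psi_1\|_{H^4}$, so the component orthogonal to $\psi_0$ gives the first estimate in (3). The component along $\psi_0$ gives the second, because $\langle\psi_0J(\psi_0,\cdot)\rangle=0$ and $\langle\psi_0^n\rangle=6,12,90$ for $n=2,3,4$.

For given $(A,\delta)$, the component along $\psi_0$ expresses $r$ in terms of $\psi_1$. The other component then defines a contraction, with constant $O(\alpha+\gamma\alpha)$, on a ball of radius $O(\alpha A^2)$ of sixfold symmetric functions. ∎

### B. Reduction to the critical modes

Let $\Gamma=\gamma A$ and $D=J(\psi_0,\cdot)$. By (3), the linearization about a hexagon is
$$L=-(\Lambda+2\delta+\Gamma D)\Lambda+V+O(\gamma\alpha A^2+\alpha^2A^2),\tag{4}$$
$$V=15A^2-2\alpha A+2\alpha A\psi_0-3A^2\psi_0^2 ,$$
with the error measured from $H^4$ to $L^2$.

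The spectrum of a periodic elliptic operator on the plane is the union of its Bloch eigenvalues $\sigma$ over the Brillouin zone [9,10]. For the Bloch vector $\mathbf Q$, the operator $L$ acts on Fourier modes whose wavevectors $\mathbf p$ differ from $\mathbf Q$ by a lattice vector. Its matrix is real because $\psi$ is even. The nonzero entries of $D$ are
$$D_{\mathbf p'\mathbf p}=\mathbf p\times\mathbf p',\qquad|\mathbf p'-\mathbf p|=k .$$
We call a hexagon *stable* if $\operatorname{Re}\sigma<0$ except for the two translation eigenvalues at $\mathbf Q=0$. It is *unstable* if $\operatorname{Re}\sigma>0$ for some eigenvalue.

We repeatedly use the standard reduction to an invariant graph. Suppose that in a block operator $L_{22}^{-1}$ and $L_{12}$ are bounded, while $L_{11}$ and $L_{21}$ are small. By contraction, the equations
$$L_{21}+L_{22}Y=YM,\qquad M=L_{11}+L_{12}Y\tag{5}$$
have a unique small solution $Y=O(\|L_{21}\|)$. The operator is then similar to a triangular one with diagonal blocks $M$ and $L_{22}-YL_{12}$. Reality and analytic dependence on parameters are preserved, and
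$$(1-L_{12}L_{22}^{-1}Y)M=L_{11}-L_{12}L_{22}^{-1}L_{21}.\tag{6}$$

For $A>0$ we introduce
$$\epsilon=\frac{\sqrt3}2\gamma A,\qquad\kappa=1+\frac{2\delta}{\epsilon^2},\qquad\mu=\frac{2\alpha A}{\epsilon^4},\qquad\nu=\frac{3A^2}{\epsilon^4}.\tag{7}$$
Until the end of Section III we consider sequences of hexagons along which $\alpha,\gamma\alpha\to0$, while $(\kappa,\mu,\nu)$ and $\mathbf Q$ converge. Then $\epsilon\to0$, $V=O(\epsilon^4)$, and the error in (4) is $O(\epsilon^5)$.

A mode is *critical* if $|\mathbf p|\to1$. Two distinct unit vectors that differ by a vector of the unit hexagonal lattice both belong to that lattice, as one checks for the possible distances $1,\sqrt3,2$. There are therefore six critical modes if $\mathbf Q\to0$, and at most one otherwise.

We apply (5) with the critical modes as first block, and denote by $\Xi$ the restriction of $\Lambda$ to them. On the second block $|\Lambda|$ is bounded below and $L_{22}-YL_{12}=-\Lambda^2+o(1)$ from $H^4$ to $L^2$. Its spectrum therefore stays in $\operatorname{Re}\sigma\le-c$. Here and below $c$ denotes positive constants.

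The first term of (4) has $\Lambda$ as a right factor. For this term alone, (5) is solved by $Y=Z\Xi$ and $M=-K\Xi$, where
$$L_{22}Z=\Gamma D_{21}-Z\Xi K,\qquad K=\Xi+2\delta+\Gamma D_{11}+\Gamma D_{12}\Lambda Z .$$
Contraction gives $Z=-\Gamma\Lambda^{-2}D_{21}+O(\epsilon^2+\epsilon\|\Xi\|^2)$. The remaining terms of (4) change $Y$ by $O(\epsilon^4)$. Since $L_{12}$ and $Y$ are $O(\epsilon)$, we obtain
$$M=-K\Xi+V_{11}+O(\epsilon^5),\tag{8}$$
$$K=\Xi+2\delta+\Gamma D_{11}-\Gamma^2D_{12}\Lambda^{-1}D_{21}+O(\epsilon^3+\epsilon^2\|\Xi\|^2).\tag{9}$$

### C. The six-mode matrix

For $\mathbf Q\to0$ write $k\mathbf Q=\rho(\cos\theta,\sin\theta)$. The mode $k\mathbf n_j+\mathbf Q$ has
$$\Xi_{jj}=\xi_j=x_j+\rho^2/k^2,\qquad x_j=2\rho\cos(j\pi/3-\theta),$$
and $\Gamma D_{j+1,j}=-\Gamma D_{j,j+1}=\epsilon[k^2+(x_j+x_{j+1})/3]$. Define
$$X=\operatorname{diag}(x_j),\qquad (Sb)_j=b_{j-1}-b_{j+1},\qquad (Cb)_j=\tfrac12(b_{j-1}+b_{j+1}),$$
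and let $S_1$ be the antisymmetric nearest-neighbor matrix with $(S_1)_{j+1,j}=(x_j+x_{j+1})/3$.

At $\mathbf Q=0$ and $k=1$, the vector $\Gamma D_{21}b$ contains only the harmonics $\mathbf n_j+\mathbf n_{j+1}$. They have $\Lambda=2$ and amplitudes $\epsilon(b_j-b_{j+1})$, so the fourth term of (9) is $\epsilon^2(1-C)$ there. Thus
$$K=\Xi+\epsilon S+\epsilon S_1+\epsilon^2(\kappa-C)+O(\epsilon^3+\epsilon^2\rho).\tag{10}$$
Moreover $V_{11}=-\epsilon^4N$, where $N$ is the circulant matrix with first row
$$(\mu+\nu,\ 2\nu-\mu,\ 2\nu,\ \nu,\ 2\nu,\ 2\nu-\mu).$$

The unit vectors $(e_\ell)_j=6^{-1/2}e^{i\ell(j\pi/3-\theta)}$ satisfy
$$Xe_\ell=\rho(e_{\ell+1}+e_{\ell-1}),\qquad Se_\ell=-2i\sin\tfrac{\ell\pi}3\,e_\ell,\qquad Ce_\ell=\cos\tfrac{\ell\pi}3\,e_\ell .\tag{11}$$
Here $e_{\pm3}=e^{\mp3i\theta}e_*$ with $(e_*)_j=(-1)^j/\sqrt6$. Like $X$, the matrix $S_1$ changes $\ell$ by $\pm1$. For $\ell=0,\pm1,\pm2,3$ the eigenvalues of $N$ are, respectively,
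$$u=10\nu-\mu,\qquad0,\qquad v=2(\mu-\nu),\qquad w=3\mu=(u+5v)/3 .$$

## III. Linear Stability Results

One class of perturbations is governed by a $2\times2$ matrix. For $0<|\varphi|<\pi/2$ let
$$p=\cos^2\varphi,\qquad q=\sin^2\varphi,\qquad m=\sin\varphi\cos\varphi,$$
$$\chi=q(1-\tfrac43p)+\kappa(1-2p+4p^2),\qquad\beta=4m(\kappa p-\tfrac13q).$$
For real $\eta_0,\eta_3$ with $\eta_0+\eta_3=2q/(3p)$ define
$$B=\begin{pmatrix}(q\eta_0+\chi)\eta_0&(\beta-3p)\eta_3\\-(\beta+3p)\eta_0&(q\eta_3+\chi)\eta_3\end{pmatrix}+\hat N,\tag{12}$$
$$\hat N=\begin{pmatrix}\mu+(1+4p)\nu+2m(2\nu-\mu)&(1+4p+4m)\nu-2p\mu\\(1+4p-4m)\nu-2p\mu&\mu+(1+4p)\nu-2m(2\nu-\mu)\end{pmatrix}.$$
The stability conditions are:

- (C1) $u>0$ (saddle-node).
- (C2) $\kappa^2<2v$ (oscillatory short-wave modes).
- (C3) $\kappa^2<1$ (steady short-wave modes).
- (C4) $(\kappa+1)^2<4(\mu+\nu)$ (modes at a finite angle).
- (C5) $\operatorname{tr}B>0$ and $\det B>0$ for all $\varphi,\eta_0$ (modes at a small angle).

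**Theorem 1.** *Fix a point $(\kappa,\mu,\nu)$. Consider hexagons obeying (2), with $A>0$, whose parameters (7) are sufficiently close to this point and for which $\alpha$ and $\gamma\alpha$ are sufficiently small.*

*(a) If the point satisfies (C1)–(C5), the hexagons are stable, and $\operatorname{Re}\sigma\le-c\min(\epsilon^4,|\mathbf Q|^2/\epsilon^2)$ throughout the Brillouin zone.*

*(b) If one of the inequalities is strictly reversed, in (C5) for at least one pair $(\varphi,\eta_0)$, the hexagons are unstable.*

The set of undecided points has empty interior. At an interior point, one of the functions required to be positive would have a local minimum with value zero. This is impossible for (C1)–(C4) and for $\operatorname{tr}B$, whose gradients do not vanish at their zeros. It is impossible for $\det B$, whose quadratic part in $(\mu,\nu)$ is the indefinite form $\mu[(1-4p)\mu+(2+28p)\nu]$.

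If (a) failed, it would fail along a sequence as in Section II B. Passing to a subsequence, we may assume that all ratios used below have finite or infinite limits. Subsections A–D then exhaust the possibilities. They also supply the unstable modes for (b).

### A. Finite angles

Let there be a single critical mode, with $\Xi=\xi$. Let $\vartheta_j$ be the limiting angle between its wavevector and $\mathbf n_j$, so that $\sin3\vartheta_j\neq0$. The fourth term of (9) is $\Gamma^2(H+o(1))$, where
$$H=\sum_{j=0}^5\frac{\sin^2\vartheta_j}{1+2\cos\vartheta_j}=\sum_{j=0,2,4}\left(\frac12-\frac{3\sin\vartheta_j}{2\sin3\vartheta_j}\right)=\frac32 .$$
We have paired opposite directions and used that $\sin3\vartheta_j$ is the same for all even $j$. Therefore
$$\sigma=-\xi^2-(\kappa+1)\epsilon^2\xi-(\mu+\nu)\epsilon^4+o(\epsilon^4+\xi^2).$$
Under (C4) this is at most $-c\epsilon^4$. If (C4) is reversed, the mode with $\vartheta_0=\pi/6$ and $\xi=-(\kappa+1)\epsilon^2/2$ grows.

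### B. Long waves: $\rho=O(\epsilon^3)$

Here $M/\epsilon^4=-N-SX/\epsilon^3+O(\epsilon)$. By (11), the eigenvalues of the leading part are $-u$, $-w$ and, twice each, the roots of
$$z^2+vz+3\rho^2/\epsilon^6=0 .$$
Thus $u<0$ or $v<0$ gives instability at $\mathbf Q=0$. If $u,v>0$, then $\operatorname{Re}\sigma\le-c\epsilon^4$ unless $\tilde{\mathbf Q}=k\mathbf Q/\epsilon^3\to0$.

In that case apply (5) to $M/\epsilon^4$, taking as first block the $\theta$-independent space spanned by $e_{\pm1}$. All the contractions remain valid for complex $\tilde{\mathbf Q}$ in a fixed small ball. The resulting $2\times2$ matrix is analytic there and converges uniformly. Its limit has the leading Taylor term $-(3/v)\,\tilde{\mathbf Q}\cdot\tilde{\mathbf Q}$ times the identity.

Before the limit is taken, this matrix vanishes at $\tilde{\mathbf Q}=0$, because $\partial_x\psi$ and $\partial_y\psi$ are null vectors. It is even in $\tilde{\mathbf Q}$, because rotation by $180^\circ$ reverses $\mathbf Q$ and acts as $-1$ on the first block. By Cauchy's estimates it therefore equals $-(3/v+o(1))|\tilde{\mathbf Q}|^2$ for real $\tilde{\mathbf Q}\to0$. This proves the bound in (a).

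### C. Short waves: $\epsilon^3\ll\rho\ll\epsilon$

Now $M=-\epsilon SX+P$, where
$$P=-X^2-\epsilon^2(\kappa-C)X-\epsilon^4N+o(\epsilon^4+\rho^2),$$
so that $\|P\|=o(\epsilon\rho)$. The eigenvectors given below show that $-\epsilon SX$ has the semisimple double eigenvalues $0$ and $\pm i\sqrt3\epsilon\rho$, with uniformly bounded eigenprojections. First-order degenerate perturbation theory [11] then has the error $O(\|P\|^2/(\epsilon\rho))=o(\epsilon^4+\rho^2)$.

**Oscillatory modes.** For the eigenvalue $i\sqrt3\epsilon\rho$, the right eigenvectors and the dual left eigenvectors are
$$r_+=\frac{e_1+e_2}{\sqrt2},\qquad r_-=\frac{e_{-1}-e_{-2}}{\sqrt2},\qquad l_\pm=\pm Xr_\pm/\rho .$$
The projection of $N$ is $v/2$. The projection of $X^2$ is $3\rho^2$, because $x_j^3=3\rho^2x_j+2(-1)^j\rho^3\cos3\theta$ and the last term has no matrix elements between the $r_\pm$. The projection of $(\kappa-C)X$ is
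$$\rho\begin{pmatrix}2\kappa&\omega\\-\bar\omega&-2\kappa\end{pmatrix},\qquad\omega=\tfrac12\left[\kappa-1-(\kappa+1)e^{6i\theta}\right].$$
Four eigenvalues are therefore given by
$$\sigma=i\sqrt3\epsilon\rho-\frac v2\epsilon^4-3\rho^2\pm\epsilon^2\rho\sqrt{3\kappa^2-(1-\kappa^2)\cos^23\theta}+o(\epsilon^4+\rho^2)\tag{13}$$
and the complex conjugates.

Under (C2) and (C3) their real parts are at most $-c(\epsilon^4+\rho^2)$. If $\kappa^2>2v\ge0$, the choice $\theta=\pi/2$, $\rho=|\kappa|\epsilon^2/(2\sqrt3)$ gives the growth rate $\epsilon^4(\kappa^2-2v+o(1))/4>0$.

**The remaining two modes.** Let $E=\ker S$, with basis $e_0,e_*$, and let $F=E^\perp$. Put $\tau=2\rho\cos3\theta$ and $\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. By (11), $X_{FF}$ commutes with $S$, we have $S^2=-3$ on $F$, and
$$X_{EE}=0,\quad X_{FF}^2=\rho^2,\quad X_{EF}SX_{FE}=0,\quad X_{EF}X_{FF}X_{FE}=\rho^2\tau\Sigma .\tag{14}$$
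The right null vectors of $SX$ are $z-X_{FF}^{-1}X_{FE}z$ with $z\in E$, and $X$ maps them to $-\tau\Sigma z\in E$. The left null space is $E$. Up to $o(\epsilon^4+\rho^2)$ the projection of $P$ is thus
$$W=\begin{pmatrix}-u\epsilon^4&(\kappa-1)\epsilon^2\tau\\(\kappa+1)\epsilon^2\tau&-w\epsilon^4\end{pmatrix}.$$
If $\kappa^2>1$, then $\det W<0$ for $\theta=0$ and a large fixed value of $\rho/\epsilon^2$, which gives a steady instability. If $\kappa^2<1$, the off-diagonal part of $W$ is skew in the scalar product with weights $(1+\kappa,1-\kappa)$. This proves $\operatorname{Re}\sigma\le-c\epsilon^4$ when $\rho=O(\epsilon^2)$.

For $\epsilon^2\ll\rho\ll\epsilon$ the error $o(\rho^2)$ is too large, and we estimate the eigenvectors directly. Set
$$\zeta=\rho/\epsilon,\qquad d=\epsilon^4+\zeta^2\tau^2\ge2\epsilon^2\zeta|\tau| ,$$
so that $\epsilon\ll\zeta\ll1$. Let $f=z+f_F$, with $z\in E$, be a unit eigenvector for one of the two remaining eigenvalues. We already know that $s=|\sigma|+\epsilon^4=O(\rho^2)$. With $b=\Xi f$ the eigenvalue equation reads
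$$-Kb=g,\qquad g=\sigma f+\epsilon^4Nf+O(\epsilon^5).\tag{15}$$

By (10), $K_{EF}$ and $K_{FE}$ differ from the corresponding blocks of $X$ by $O(\epsilon\rho)$, and
$$K_{EE}=\epsilon^2(\kappa-C)+O(\rho^2+\epsilon^3),\qquad K_{FF}^{-1}=\frac{X_{FF}-\epsilon S}{\rho^2+3\epsilon^2}+O(1).$$
Together with (14) this gives
$$K_{EF}K_{FF}^{-1}=-\frac{X_{EF}S}{3\epsilon}+O(\zeta^2),\qquad K_{FF}^{-1}K_{FE}=-\frac{SX_{FE}}{3\epsilon}+O(\zeta^2),$$
$$\tilde K\equiv K_{EE}-K_{EF}K_{FF}^{-1}K_{FE}=\epsilon^2(\kappa-C)-\left(\tfrac13+o(1)\right)\zeta^2\tau\Sigma+o(\epsilon^2\zeta).$$
The $F$-component of (15) and the definition of $b$ yield
$$b_F=\frac{SX_{FE}b_E}{3\epsilon}+O(\zeta^2|b_E|+s/\epsilon),$$
$$f_F=X_{FF}^{-1}(b_F-X_{FE}z)+O(\rho),\qquad b_E=X_{EF}f_F+O(\rho^2).$$
In particular $f_F=-X_{FF}^{-1}X_{FE}z+O(\zeta)$, so $|z|$ is bounded below.

The matrix $\Theta=X_{EF}X_{FF}^{-1}SX_{FE}/(3\epsilon)=O(\zeta)$ is real and antisymmetric, and hence anticommutes with $\Sigma$. With $z'=(1-\Theta)z$, the last three relations give
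$$b_E=-\tau\Sigma z'+O(\zeta^2|\tau|+s/\epsilon+\rho^2).$$
The same vector $z'$ appears when $b_F$ is eliminated from (15):
$$-\tilde Kb_E=g_E-K_{EF}K_{FF}^{-1}g_F=(\sigma+\epsilon^4N)z'+O(\zeta^2|\sigma|)+o(\epsilon^4).$$
Combining these two equations and using $\|\tilde K\|=O(\epsilon^2+\zeta^2|\tau|)$, we find
$$\sigma z'=\left(W-\tfrac13\zeta^2\tau^2\right)z'+o(d+\zeta|\sigma|).$$
This implies $|\sigma|=O(\epsilon^2|\tau|+d)$, so the error is $o(d)$. The weighted scalar product with $z'$ now gives $\operatorname{Re}\sigma\le-cd\le-c\epsilon^4$.

### D. Small angles: $\epsilon=O(\rho)$, $\rho\to0$

Here $M=-(X+\epsilon S)X+o(\rho^2)$. The map $b_j\mapsto(-1)^jb_{j+3}$ anticommutes with $X$ and $S$, and its square is $-1$. Its two eigenspaces are parametrized by $b_0,b_2,b_4$, and on them $(SXb)_j=\mp i(x_{j+2}b_{j+2}-x_{j-2}b_{j-2})$. On either eigenspace the characteristic polynomial of the leading matrix is
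$$\prod_{j=0,2,4}(\sigma+x_j^2)+3\epsilon^2\rho^2\sigma=\sigma(\sigma+3\rho^2)^2+3\epsilon^2\rho^2\sigma+4\rho^6\cos^23\theta .\tag{16}$$
The Routh-Hurwitz criterion gives $\operatorname{Re}\sigma\le-c\rho^2$ unless $\cos3\theta\to0$.

In the remaining case, the sixfold symmetry lets us assume that $x\equiv x_0=o(\rho)$ and $|\xi_0|\le|\xi_3|$. Columns 0 and 3 of $M/\rho^2$ then tend to zero. We apply (5) to $M/\rho^2$ with the blocks $I=\{0,3\}$ and $I'=\{1,2,4,5\}$. By (16), the second block has $\operatorname{Re}\sigma=-(3+o(1))\rho^2$. By (6) and (8), the first is the real matrix
$$M_I=-(1+o(1))\left[\hat K\,\Xi_I+\epsilon^4\left(N_{II}-K_{II'}K_{I'I'}^{-1}N_{I'I}\right)+o(\epsilon^4)\right],\tag{17}$$
where $\hat K=K_{II}-K_{II'}K_{I'I'}^{-1}K_{I'I}$ and $1+o(1)$ is a matrix.

To compute $\hat K$, set
$$y=\sqrt3\rho\sin\theta,\qquad\tan\varphi=y/\epsilon,\qquad t=\tfrac13y^2+\kappa\epsilon^2 ,$$
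so that $x_{1,2}=y\pm x/2$. The matrices $K_{II'}K_{I'I'}^{-1}$ and $K_{I'I'}^{-1}K_{I'I}$ are bounded, so the error in (10) changes $\hat K$ only by $o(\epsilon^2)$. We may therefore use
$$K_{jj}=\xi_j+\kappa\epsilon^2,\qquad K_{j+1,j}=s_j-\tfrac12\epsilon^2,\qquad K_{j,j+1}=-s_j-\tfrac12\epsilon^2,$$
with $s_j=\epsilon[1+(x_j+x_{j+1})/3]$.

To first order in the small quantities $\rho$ and $x/\rho$, the block $\{1,2\}$ has determinant $\Delta=y^2+\epsilon^2+y(2t+\frac43\epsilon^2)$. Its contribution to $\hat K$ is
$$\frac1\Delta\begin{pmatrix}s_0^2(y-\frac x2+t)&-\prod_{j=0}^2(s_j+\frac12\epsilon^2)\\[2pt]\prod_{j=0}^2(s_j-\frac12\epsilon^2)&s_2^2(y+\frac x2+t)\end{pmatrix},$$
with $s_0\simeq s_2\simeq\epsilon(1+y/3)$ and $s_1=\epsilon(1+2y/3)$. The block $\{4,5\}$ contributes the same expression with $(x,y)$ reversed and the indices 0 and 3 interchanged. The leading terms cancel in the sum, leaving
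$$\hat K_{00},\hat K_{33}=\xi_{0,3}+\kappa\epsilon^2+2p\left[t\mp\tfrac x2+\tfrac23y^2-q(2t+\tfrac43\epsilon^2)\right],$$
$$\hat K_{03},\hat K_{30}=-3p\epsilon^2\pm2\epsilon py\left[\frac{2t+\frac43\epsilon^2}{y^2+\epsilon^2}-\frac43\right].$$
The Taylor remainder is $(\epsilon^2/\rho)\,O(\rho^2+x^2/\rho^2)$. This is $o(\epsilon^2+|\xi_0|)$, because $|x|\le|\xi_0|+2\rho^2$ and $\epsilon=O(\rho)$.

To the same accuracy we may insert $\pm x=\xi_{0,3}-y^2/3$ in the square bracket. With $py^2=q\epsilon^2$ the result is
$$\hat K_{jj}=q\xi_j+\chi\epsilon^2,\qquad\hat K_{03},\hat K_{30}=(-3p\pm\beta)\epsilon^2 .$$
Up to $o(1)$, the rows of $-K_{II'}K_{I'I'}^{-1}$ are $(m,p,p,m)$ and $(p,-m,-m,p)$. Hence the coefficient of $\epsilon^4$ in (17) is $\hat N+o(1)$. With $\eta_j=\xi_j/\epsilon^2$ and $d_j=(\epsilon^2+|\xi_j|)^2$, column $j$ of $\epsilon^4B$ is $O(d_j)$, and we arrive at
$$M_I=-\epsilon^4B+o(1)\operatorname{diag}(d_0,d_3).\tag{18}$$

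Suppose first that $\eta_3$ stays bounded. Then $\rho/\epsilon$ has a finite positive limit, $\eta_0+\eta_3\to2q/(3p)$, and $M_I/\epsilon^4\to-B$. Condition (C5) gives $\operatorname{Re}\sigma\le-c\epsilon^4$. Conversely, every pair $(\varphi,\eta_0)$ is realized by $y=\epsilon\tan\varphi$ and $x=\epsilon^2(\eta_0-\eta_3)/2$. The ordering of $|\xi_0|$ and $|\xi_3|$ is immaterial for this choice. Reversing (C5) therefore gives instability.

Suppose now that $|\eta_3|\to\infty$. Then $-M_I\operatorname{diag}(d_0,d_3)^{-1}$ converges to a lower triangular matrix whose second diagonal entry is $\lim q>0$. The first diagonal entry is also $\lim q$ if $|\eta_0|\to\infty$. If instead $\eta_0$ has a finite limit $\eta$, then $\xi_0+\xi_3=2\rho^2/k^2$ forces $\rho\gg\epsilon$ and $p\to0$. The first entry is then
$$\frac{\eta^2+(\kappa+1)\eta+\mu+\nu}{(1+|\eta|)^2},$$
which is positive by (C4). In both cases $-\operatorname{tr}M_I$ is comparable to $d_3$, and $\det M_I$ is comparable to $d_0d_3$. Thus $\operatorname{Re}\sigma\le-cd_0\le-c\epsilon^4$. This completes the proof of Theorem 1. ∎

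## IV. The Stability Gap and the Loss of All Hexagons

In terms of $G=\gamma^2\alpha$ and $a=A/\alpha$,
$$\mu=\frac{32}{9G^2a^3},\qquad\nu=\frac{16}{3G^2a^2}.$$
The saddle-node is at $a=1/15$. The instability to rolls is at $a=2/3$, where $R=\frac{16}3\alpha^2+\delta^2$ to leading order. Conditions (C2) and (C4) become
$$\left(\delta+\tfrac38\gamma^2A^2\right)^2<2\alpha A-3A^2,\qquad\left(\delta+\tfrac34\gamma^2A^2\right)^2<2\alpha A+3A^2 .\tag{19}$$
These two wavenumber bands have different centers. They overlap only if $G<\Phi(a)$, where
$$\Phi(a)=\frac{8}{3a^{3/2}}\left(\sqrt{2-3a}+\sqrt{2+3a}\right)$$
is strictly decreasing and $\Phi(2/3)=4\sqrt6$. To obtain stable hexagons we must also verify (C5).

**Lemma 2.** *If $\kappa=0$, $u\ge3/2$ and $v>0$, then (C1)–(C5) hold.*

*Proof.* We can write $(\mu,\nu)=(\frac16,\frac16)+c_1(1,1)+c_2(10,1)$ with $c_1\ge0$ and $c_2>0$. Conditions (C1)–(C4) follow. For (C5) it suffices that the symmetric part of $B$ be positive definite.

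At $(\mu,\nu)=(1,1)$ and $(10,1)$, the symmetric part of $\hat N$ has positive trace and determinant $3(1+2p)^2-4pq>0$ and $8q(15-2p)>0$, respectively. So only the case $\mu=\nu=1/6$ remains. Put
$$\eta=\frac{\eta_0-\eta_3}2,\qquad\eta_*=\frac{2+p-4p^2}{6p},\qquad h=\frac{1+2p-|m|}3-\frac q4\left(1-\frac43p\right)^2 .$$
From $2|m|\le3p+q/3$ we obtain
$$36h\ge48pq+(1-4p)^2(1+p),$$
so $h\ge\frac43pq>0$. The diagonal entries of $B$ are at least $q(\eta_*\pm\eta)^2+h$, and their product is at least $h^2+2qh(\eta_*^2+\eta^2)$. The off-diagonal entry of the symmetric part is $(8p-5)/6+\frac43qm\eta$. By the Cauchy-Schwarz inequality it is enough to show that
$$\frac{(8p-5)^2}{36(h^2+2qh\eta_*^2)}+\frac{8pq^2}{9h}<1 .\tag{20}$$

For $p\ge1/2$ we have $h\ge(11+48p)/72$. The two terms are then at most $4/9$ and $8/35$, and (20) holds.

For $p\le1/2$ we use
$$12pq\eta_*=4-5p+p(1-2p)(3-4p)\ge4-5p .$$
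With $h\ge\frac43pq$, the two terms are at most $3p(5-8p)^2/[2(4-5p)^2]$ and $2q/3$. Their sum is less than 1 because
$$2(1+2p)(4-5p)^2-9p(5-8p)^2=(1-3p)^2(30-53p)+2(1-2p)^2+14p^2+p^3>0 .$$
∎

**Theorem 2.** *Under (2), the following statements hold for sufficiently small $\alpha$ and $\gamma\alpha$.*

*(i) Fix $G>0$ and $1/15<a<2/3$ with $27G^2a^3\le64(15a-1)$. The hexagon with $A=\alpha a$ and $k^2=1-\frac38\gamma^2A^2$ is stable. For $G\le34$ this covers $a=1/10$. For fixed $G\le6\sqrt2$ it covers every $a\in[\frac1{10},\frac23)$, and a stable hexagon exists for every $R\in[0,\frac{16}3\alpha^2]$.*

*(ii) Fix $a_1\in[\frac1{15},\frac23]$ and $G_1>\Phi(a_1)$. For $G\ge G_1$ all hexagons with $a\ge a_1$ are unstable. In particular, the stability region is detached from the instability to rolls for fixed $G>4\sqrt6$. For $G\ge45$ all hexagons with $R\ge5.1\alpha^2$ are unstable.*

*(iii) For $G\ge144$ all hexagons are unstable.*

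*Proof.* (i) The stated wavenumber has $\kappa=0$, and the stated inequality is $u\ge3/2$. Lemma 2 and Theorem 1 give stability, uniformly on compact intervals of $a$. On $[\frac1{10},\frac23]$ the function $64(15a-1)/(27a^3)$ decreases from a value above $34^2$ to $72$. Along this family
$$R/\alpha^2=15a^2-2a+\tfrac9{64}G^2a^4+o(1).$$
For $G\le6\sqrt2$ this is negative at $a=1/10$ and exceeds $16/3$ for $a$ near $2/3$. Continuity gives the last claim.

(ii) Consider a sequence of hexagons that are not unstable, with $\alpha,\gamma\alpha\to0$ and $G$ bounded below by a positive constant. By Lemma 1 we may assume that $a$ converges and has a fixed sign.

At $\mathbf Q=0$ we have $\Xi=0$, $L_{21}=O(\alpha|A|)$ and $L_{12}=o(1)$. Hence (5) gives $M=V_{11}+o(\alpha|A|)$, without any assumption on the parameters (7). The eigenvalues of $V_{11}/(\alpha A)$ are $2-30a$, $0$, $6a-4$ and $-6$. It follows that $A>0$ and that the limit of $a$ lies in $[\frac1{15},\frac23]$.

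The parameters (7) are then bounded, and we may assume that they converge. By Theorem 1(b) their limit satisfies the weak form of (C1)–(C5). Conditions (C2) and (C4) give
$$1\le2\sqrt{\mu-\nu}+2\sqrt{\mu+\nu}.$$
Thus $G$ has a finite limit, which obeys $G\le\Phi(a)$. This proves the first claim.

Since $\Phi(0.3)<44.7$, the assumption $G\ge45$ forces $a<0.3$. The weak form of (19) gives $|\delta|/\alpha\le2\sqrt{2a-3a^2}+\sqrt{2a+3a^2}$ in the limit. Therefore
$$\lim R/\alpha^2\le8a+6a^2+4a\sqrt{4-9a^2}<5.09 .$$

(iii) Suppose such a sequence has $G\ge144$. In the limit, $\lambda=\mu/\nu=2/(3a)$ lies in $[1,10]$, and $0<\nu=12\lambda^2/G^2\le\lambda^2/1728$. Condition (C4) gives $\kappa+1\le2\sqrt{11\nu}\le4\lambda/25$.

We evaluate (12) at $\varphi=\pi/4$, $\eta_0=0$, $\eta_3=2/3$:
$$B=\begin{pmatrix}5\nu&\frac23\kappa-\frac{11}9+5\nu-\mu\\[2pt]\nu-\mu&\frac13+\frac23\kappa+2\mu+\nu\end{pmatrix},$$
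$$\det B=\mu(16\nu-\mu)+\tfrac19(26\nu-11\mu)+\tfrac23\kappa(\mu+4\nu).$$
Consequently
$$\frac{\det B}{\mu}\le\frac{\lambda^2(16-\lambda)}{1728}+\left[\frac2{9\lambda}+\frac8{75}(\lambda+4)\right]-\frac{17}9 .$$
On $[1,10]$ the first term is increasing. The bracket is convex and is larger at $\lambda=10$ than at $\lambda=1$. The right side is therefore at most its value at $\lambda=10$, which is $-47/1800$. This contradicts the weak form of (C5). ∎

## V. Conclusion

For weak up-down asymmetry and strong rotation, the side-band stability of hexagons in (1) is decided by conditions (C1)–(C5). Rotation displaces the band that is stable against oscillatory short waves half as far as the band that is stable against modes at a finite angle. This mismatch alone forces the stability region to detach from the instability to rolls. The modes at a small angle restrict it further. Their scaling is that of Newell, Whitehead and Segel [12], for which the curvature of the critical circle matters.

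The stability region is attached for $\gamma\sqrt\alpha\le2.91$ and detached for $\gamma\sqrt\alpha\ge3.14$. Extrapolated to $\alpha=0.1$, these bounds place the transition between $\gamma\approx9.2$ and $9.9$, consistent with the diagrams of [5] for $\gamma=6$ and $\gamma=14$. The theorems do not specify how small $\alpha$ must be, and corrections are visible at $\alpha=0.1$: stable hexagons with $k$ slightly above 1 are reported in [5], while (C3) excludes them in the limit.

Some hexagons remain stable for $\gamma\sqrt\alpha\le5.8$, and none in the range (2) is stable for $\gamma\sqrt\alpha\ge12$. The exact thresholds are fixed by (C1)–(C5), but we have only bracketed them. Our results concern spectral stability and do not establish the chaotic dynamics seen in [5]. They do show that hexagons, like rolls, can lose stability at every wavenumber directly at onset.
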